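\documentclass[oneside,leqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\a}{\alpha}
\renewcommand{\d}{\delta}
\newcommand{\e}{\varepsilon}
\newcommand{\La}{\Lambda}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\is}[2]{\langle #1,#2\rangle}
\newcommand{\supp}{\operatorname{supp}}

\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\newtheorem{ex}[equation]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Stochastic recursions with heavy tailed inputs]
{Regular variation of multivariate stochastic recursions with heavy tailed inputs up to the critical exponent}
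\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be the stationary solution of $X_n=A_nX_{n-1}+B_n$ in $\R^d$, where $B$ is $\a$-regularly varying and nondegenerate, and $\P[\|A\|>t]=o(\P[|B|>t])$. We prove that $|X|$ is $\a$-regularly varying, with tail equivalent to $\sum_n\P[|A_n\cdots A_1B|>t]$, throughout the subcritical range and also at criticality when $\E|B|^\a=\infty$. No moment of order greater than $\a$ and no irreducibility or nonarithmeticity is required. The direction of $X$ need not have a limit in this generality. For the nonlinear recursions of Buraczewski, Damek and Mirek we identify the tail measure in two situations. The first is the subcritical case, under conditions that are also necessary for the affine recursion. The second is the critical case, under a bound that holds for all irreducible matrices.
\end{abstract}

\maketitle

\section{Introduction and main results}

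Fix a norm $|\cdot|$ on $\R^d$ and a continuous map $\Phi:\R^d\times\R^d\to\R^d$, positively homogeneous of degree one. Let $A$ be a random matrix with law $\mu$, and let $B(x)=B^1+B^2(x)$ be a random continuous map of $\R^d$. Here $B^1$ is a random vector and $|B^2(x)|\le B^3|x|^{\d_0}$, with a constant $\d_0\in[0,1)$ and a random variable $B^3\ge0$. The dependence between $A$ and $B$ is arbitrary. Following Buraczewski, Damek and Mirek \cite{BDM}, we study the Markov chain
\begin{equation}\label{rec}
X_0^x=x,\qquad X_n^x=\Psi_n(X_{n-1}^x),\qquad \Psi_n(x)=\Phi(A_nx,B_n(x)),
\end{equation}
driven by independent copies $(A_n,B_n)$ of $(A,B)$. The basic example is the affine recursion
\begin{equation}\label{aff}
X_n=A_nX_{n-1}+B_n,
\end{equation}
for which $\Phi(x,y)=x+y$ and $B^2=0$. Another is $X_n=\max(A_nX_{n-1},B_n)$, with the maximum taken coordinatewise.

We write $\Psi(x)=\Phi(Ax,B(x))$ and
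$$\Theta(x)=\Phi(Ax,0),\qquad Y=\Phi(0,B^1),\qquad M=1+\|A\|+B^3.$$
The homogeneous chain $W_n^x=\Theta_n\circ\dots\circ\Theta_1(x)$ has transition operator $Qf(x)=\E f(\Theta(x))$ and potential $U=\sum_{n\ge0}Q^n$. Let
$$\Pi_0=I,\qquad \Pi_n=A_n\cdots A_1,\qquad \kappa(s)=\inf_{n\ge1}\big(\E\|\Pi_n\|^s\big)^{1/n}.$$
A subspace $V$ is \emph{invariant} if $AV\subset V$ a.s., and $A$ is \emph{irreducible} if only the two trivial subspaces are invariant.

Let $\cL$ be the space of bounded Lipschitz functions vanishing near $0$, and let $N(t)$ be regularly varying with index $-\a<0$. A random vector $Z$ has \emph{tail measure $\La$ with respect to $N$} if $\La$ is a measure on $\R^d\setminus\{0\}$, finite away from $0$, and
$$\lim_{t\to\infty}\E f(Z/t)/N(t)=\is f\La,\qquad f\in\cL.$$
The convergence then extends to bounded functions that vanish near $0$ and are continuous $\La$-a.e. Moreover, $\La$ is $\a$-homogeneous: in polar coordinates it equals $\a r^{-\a-1}dr\,\sigma_\La(d\omega)$. If $\La\ne0$, then $Z$ is called \emph{$\a$-regularly varying}.

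Throughout the paper $B^1$ is $\a$-regularly varying, with tail measure $\La_b$ with respect to
$$H(t)=\P[|B^1|>t].$$
Then $Y$ has tail measure $\Gamma$ with respect to $H$, where $\is f\Gamma=\is{f\circ\Phi(0,\cdot)}{\La_b}$. For \eqref{aff} we have $Y=B$ and $\Gamma=\La_b$.

Theorem 1.7 of \cite{BDM} states that the stationary solution of \eqref{rec} has a tail measure with respect to $H$. It assumes that $\|A\|$ and $B^3$ have suitable moments of order greater than $\a$, and that
\begin{equation}\label{geom}
\E|X_n^x-X_n^y|^\gamma\le C\rho^n|x-y|^\gamma\qquad\text{for some }\gamma>\a,\ \rho<1.
\end{equation}
Our main result shows that, when the homogeneous part is linear, regular variation of the norm needs only that the multipliers have a lighter tail than the input, together with contraction up to the exponent $\a$.

\begin{thm}\label{main}
Suppose that $\Phi$ is Lipschitz, that $\Phi(x,0)=x$ for all $x$, and that
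\begin{itemize}
\item $\P[M>t]=o(H(t))$;
\item $\Gamma$ is not carried by a proper invariant subspace;
\item either $\kappa(\a)<1$, or $\E|B^1|^\a=\infty$ and $\kappa(s)<1$ for all $s\in(0,\a)$.
\end{itemize}
Then \eqref{rec} has a stationary measure. If the law of $X$ is any stationary measure, then $\P[|X|>t]$ is regularly varying with index $-\a$. With $Y$ independent of $(\Pi_n)$, as $t\to\infty$,
\begin{gather*}
\P[|X|>t]\sim\sum_{n\ge0}\P[|\Pi_nY|>t],\\
\E f(X/t)=\sum_{n\ge0}\E f(\Pi_nY/t)+o\big(\P[|X|>t]\big),\qquad f\in\cL.
\end{gather*}
\end{thm}

The condition that $\kappa(s)<1$ for all $s<\a$ holds whenever $\kappa(\a)\le1$ and the top Lyapunov exponent is negative. So the critical case $\kappa(\a)=1$ is included, for arbitrary matrices.

Let us compare this with earlier work. For $d=1$ and $\E|A|^\a<1$, the tail of \eqref{aff} was found by Grincevi\v cius \cite{Gri} and Grey \cite{Gr}, assuming a moment of $A$ of order greater than $\a$. The multivariate results of Hult and Samorodnitsky \cite{HS} and of \cite{BDM} keep this assumption. Denisov and Zwart \cite{DZ} gave sufficient conditions for dropping it in dimension one. The critical case $\E|A|^\a=1$, $\E|B|^\a=\infty$ was treated by Damek and Ko\l odziejek \cite{DK} for $d=1$, assuming nonarithmeticity, $\E|A|^\a\log^+|A|<\infty$ and a mixed moment of $A$ and $B$. We know of no multivariate result in that case.

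Our tail condition on $M$ is the one under which Embrechts and Goldie \cite{EG} proved regular variation of a single product. Different formulas appear when $A$ and $B$ have comparable tails; see Damek and Dyszewski \cite{DD}, and Dyszewski and Mika \cite{DyM} for Markov chains with a monotonicity property. Kesten's theory \cite{K,G,GL}, in which the tail is created by $A$, relies on geometric and arithmetic hypotheses. There already triangular matrices produce additional slowly varying factors \cite{DZi,DM}.

Theorem \ref{main} cannot be strengthened to regular variation of the vector $X$; see Example \ref{ex}. The next two theorems say when a tail measure exists. They do not require $\Theta$ to be linear.

\begin{thm}\label{sub}
Suppose that $\sup_{|x|=1}\E|W_N^x|^\a<1$ for some $N$, that $\E M^\a<\infty$, and that
\begin{equation}\label{Br}
\E H(t/M)\sim \E[M^\a]\,H(t),\qquad t\to\infty.
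\end{equation}
Then \eqref{rec} has a stationary measure, and every stationary measure has, with respect to $H$, the tail measure
$$\La^1=\sum_{n\ge0}\Gamma Q^n .$$
In particular, it is $\a$-regularly varying if $\Gamma\neq0$.
\end{thm}

Condition \eqref{Br} is the conclusion of Breiman's lemma \cite{B} for one product. It holds if $M$ has a moment of order greater than $\a$. Also, $tX_n^{x/t}\to W_n^x$ as $t\to0$, so by Fatou's lemma \eqref{geom} implies the first hypothesis. Thus Theorem \ref{sub} contains the tail asymptotics of \cite[Theorem 1.7]{BDM}. It assumes no contraction between trajectories, and accordingly does not assert uniqueness.

For the affine recursion both theorems have converses.

\begin{cor}\label{iff}
Consider \eqref{aff}. Suppose that $\P[\|A\|>t]=o(H(t))$, that the top Lyapunov exponent is negative, and that $\La_b$ is not carried by a proper invariant subspace. Let $X$ be the stationary solution.
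\begin{itemize}
\item[(a)] If $\E|B|^\a=\infty$, the following are equivalent: $|X|$ is $\a$-regularly varying; $|\ell X|$ is $\a$-regularly varying for every linear functional $\ell\ne0$; $\kappa(s)<1$ for all $s\in(0,\a)$.
\item[(b)] $X$ has tail measure $\sum_n\La_bQ^n$ with respect to $H$ if and only if $\kappa(\a)<1$, $\E M^\a<\infty$ and \eqref{Br} holds.
\end{itemize}
\end{cor}

At criticality the normalization changes. Put $m(t)=\E\min(|B^1|,t)^\a$. This function is slowly varying, and $t^\a H(t)=o(m(t))$ \cite[Proposition 1.5.9a]{BGT}.

\begin{thm}\label{crit}
Suppose that $\Phi$ is Lipschitz, $\E|B^1|^\a=\infty$, $\E M^\a<\infty$, $\E\|A\|^\a\log^+\|A\|<\infty$, and
\begin{equation}\label{G}
\sum_{n\ge0}\P\big[|W_n^x-W_n^y|>t\big]\le C|x-y|^\a t^{-\a},\qquad x,y\in\R^d,\ t>0.
\end{equation}
Then \eqref{rec} has a stationary measure. Every stationary measure has, with respect to $t^{-\a}m(t)$, the tail measure $\La^\infty$ given by
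$$\is f{\La^\infty}=\int F_f(\Phi(0,\omega))\,\sigma_{\La_b}(d\omega),\qquad
F_f(x)=\lim_{R\to\infty}\frac1{\log R}\int_1^Rt^{\a}\,Uf(x/t)\,\frac{dt}t .$$
If $h\ge0$ is continuous, homogeneous of degree $\a$ and $Qh=h$, then
\begin{equation}\label{flux}
\a\int\E\big[h(\Theta(\omega))\log|\Theta(\omega)|\big]\,\sigma_{\La^\infty}(d\omega)=\int h(\Phi(0,\omega))\,\sigma_{\La_b}(d\omega).
\end{equation}
Moreover, $\La^\infty\neq0$ if and only if the right side is positive for some such $h$.
\end{thm}

\begin{rem}\label{remlin}
Suppose that $\Theta=A$, $\kappa(\a)=1$ and $\kappa(s)<1$ for some $s\in(0,\a)$. By Lemma \ref{lin}, \eqref{G} holds if $\sup_n\E\|\Pi_n\|^\a<\infty$, in particular for every irreducible $A$. In that case $\La^\infty\ne0$ as soon as $\Gamma$ is not carried by a proper invariant subspace. For \eqref{aff} with $d=1$, formula \eqref{flux} gives
$$\P[|X|>t]\sim\frac{t^{-\a}m(t)}{\a\,\E[|A|^\a\log|A|]}.$$
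For $A,B\ge0$ this is \cite[Theorem 1.1]{DK}, without nonarithmeticity and without the mixed moment.
\end{rem}

\begin{rem}
The second hypothesis of Theorem \ref{main} cannot be omitted. Take $A=\operatorname{diag}(0,a)$ with $a$ uniform on $\{0,2^{1/\a}\}$, and $B=(B',1)$ with $B'\ge0$ and $\P[B'>t]\sim t^{-\a}/\log t$. The tail of $|X|$ is then governed by the second coordinate. That tail has order $t^{-\a}$ and halves at each atom, so it is not regularly varying. The case $\kappa(\a)=1$, $\E|B^1|^\a<\infty$ belongs to Kesten's theory and is not treated here.
\end{rem}

The proofs of Theorems \ref{main} and \ref{crit} start from a Poisson equation, as in Goldie's implicit renewal theory \cite{G}. No renewal theorem is used. For Theorem \ref{main} its place is taken by a Liouville theorem, Proposition \ref{liou}. Letters $C$ and $c$ denote positive constants that may change from line to line.

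\section{Tails of contracting recursions}

Write $b=|B^1|$ and let $0<s<\a<p$. By Potter's bounds and Karamata's theorem \cite[\S1.5]{BGT}, we have $t^{-p}=o(H(t))$, $H(t/K)\le C_KH(t)$ for all $t>0$, and
\begin{equation}\label{kar}
\E\min(b/t,1)^p\le CH(t),\qquad \E\big[(b/t)^s;\,b>t\big]\le CH(t),\qquad t\ge1.
\end{equation}
For all $\lambda,\e,t>0$, the function $\varphi(r)=\min(r^s,r^p)$ satisfies
\begin{gather}
\begin{gathered}
\varphi(\lambda r)\le\max(\lambda^s,\lambda^p)\varphi(r),\\
\varphi(r+r')\le(1+\e)^p\varphi(r)+(1+1/\e)^p\varphi(r'),
\end{gathered}\label{phi}\\
H(t)\le\E\varphi(b/t)\le C\big(H(t)+\varphi(1/t)\big).\label{phiH}
\end{gather}
Whenever a stationary $X$ appears together with $(A,B)$, they are independent.

\begin{lem}\label{lyap}
Let $s>0$, $\E M^s<\infty$ and $\sup_{|x|=1}\E|W_N^x|^s<1$. There are a continuous function $q$, homogeneous of degree one with $|x|\le q(x)\le C|x|$, and random variables $0\le R_x\le CM$ with $\sup_x\E R_x^s<1$, such that
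$$q(\Theta(x))\le R_xq(x),\qquad q(\Psi(x))\le R_xq(x)+C(M+b).$$
If $s<\a$, then a stationary measure exists, and each one has a finite moment of order $s$.
\end{lem}

\begin{proof}
Let $q(x)^s=\sum_{n<N}\E|W_n^x|^s$. Then
$$\E q(\Theta(x))^s=q(x)^s-|x|^s+\E|W_N^x|^s\le\rho\, q(x)^s$$
with $\rho<1$. Homogeneity and uniform continuity on bounded sets give, for every $\e>0$,
$$q(\Phi(y,z))\le q(\Phi(y,0))+\e|y|+C_\e|z|.$$
Since $C_\e|x|^{\d_0}\le\e|x|+C'_\e$, we obtain
$$q(\Psi(x))\le q(\Theta(x))+\e M|x|+C''_\e(M+b).$$
Take $R_0=0$ and $R_x=(q(\Theta(x))+\e M|x|)/q(x)$ with $\e$ small.

If $s<\a$, it follows that $\E q(\Psi(x))^s\le\rho'q(x)^s+C$ with $\rho'<1$. The chain is Feller, so the Krylov--Bogolyubov argument yields a stationary measure. Any stationary $\nu$ satisfies
$$\int\min(q^s,k)\,d\nu\le\int\min\Big(\rho'^nq^s+\frac{C}{1-\rho'},\,k\Big)d\nu.$$
Let $n\to\infty$ and then $k\to\infty$.
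\end{proof}

\begin{proof}[Proof of Theorem \ref{sub}]
By Jensen's inequality, Lemma \ref{lyap} applies to every $s\le\a$. So a stationary $X$ exists, and any such $X$ has all moments of order less than $\a$.

For fixed $K$ we have $\E[H(t/M);M\le K]\sim\E[M^\a;M\le K]H(t)$. Hence \eqref{Br} implies
\begin{equation}\label{eta}
\eta(K):=\sup_{t>0}\frac{\E[H(t/M);\,M>K]}{H(t)}\longrightarrow0,\qquad K\to\infty;
\end{equation}
for bounded $t$ one estimates the numerator by $\P[M>K]$. Conversely, \eqref{eta} and $\E M^\a<\infty$ imply \eqref{Br}. Since $H(1)\P[M>t]\le\eta(t)H(t)$, we also have $\P[M>t]=o(H(t))$.

\emph{Step 1: $\P[|X|>t]\le CH(t)$.} Take $q$ and $R_x$ from Lemma \ref{lyap} with exponent $\a$, and let $\rho=\sup_x\E R_x^\a$. Given $K$, choose $\d\in(0,\a/2)$ so small that
$$\sup_x\E\big[\max(R_x^{\a-\d},R_x^{\a+\d});\,M\le K\big]\le(1+\rho)/2.$$
Use $\varphi$ with exponents $\a-\d$ and $\a+\d$, and put $\phi=\varphi\circ q$ and $w_0(t)=\E\varphi(b/t)$. By \eqref{phi}, and because $\P[M+b>v]\le CH(v)$ for all $v$,
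\begin{equation}\label{ker}
\E\phi(\Psi(x)/t)\le\rho_1\phi(x/t)+C_1\E\big[\phi(Mx/t);\,M>K\big]+C_2w_0(t),
\end{equation}
where $\rho_1<1$ and $C_1$ do not depend on $K$. The same inequality without the last term holds for $\Theta$.

Define
$$\cK w(t)=\frac{C_1}{1-\rho_1}\,\E\big[w(t/M);\,M>K\big].$$
Fix $K$ so large that $\cK H\le H/2$, and $\cK t^{-\beta}\le t^{-\beta}/2$ for $0<\beta\le\a$. Since $w_0(t)=\int H(tr)\,d\varphi(r)$, also $\cK w_0\le w_0/2$.

The function $w(t)=\E\phi(X/t)$ is at most $Ct^{\d-\a}$. By stationarity and \eqref{ker}, $w\le\cK w+Cw_0$. Iterating gives $w\le2Cw_0$, and the claim follows from \eqref{phiH}.

\emph{Step 2.} For $f\in\cL$,
\begin{equation}\label{one}
\E f(X/t)=\E f(\Theta(X)/t)+\E f(Y/t)+o(H(t)).
\end{equation}
Put $a=M(1+|X|)$. By Step 1, $\P[a>t]\le CH(t)$, and $\P[a>t,M>K']\le C\eta(K')H(t)$ for every $K'$. Splitting according to whether $M>K'$ shows that, for each $\e>0$, the events
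$$\{\min(a,b)>\e t\}\quad\text{and}\quad\{|B^2(X)|>\e t\}$$
have probability $o(H(t))$. The event $\{\max(a,b)>Rt\}$ has probability at most $CR^{-\a}H(t)$ for large $t$.

Outside these three events, the difference $f(\Psi(X)/t)-f(\Theta(X)/t)-f(Y/t)$ is bounded by a constant that tends to $0$ with $\e$, for fixed $R$. This follows from uniform continuity of $f\circ\Phi$ on bounded sets. Also, the difference vanishes unless $\max(a,b)>ct$, an event of probability $O(H(t))$. Let $t\to\infty$, $\e\to0$ and $R\to\infty$ to get \eqref{one}.

\emph{Step 3.} By Step 1, every sequence $t\to\infty$ has a subsequence along which $\P[X/t\in\cdot]/H(t)$ converges, weakly away from $0$, to a measure $\La$ with $\La(|x|>r)\le Cr^{-\a}$. For $0\le f\in\cL$, dominated convergence gives
$$\E[f(\Theta(X)/t);M\le K']/H(t)\to\E[\is{f\circ\Theta}\La;M\le K'],$$
while the event $\{M>K'\}$ contributes at most $C\eta(K')$. Thus \eqref{one} yields $\La=\La Q+\Gamma$.

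Consequently $\La\ge\La^1$, and $\La'=\La-\La^1$ satisfies $\La'=\La'Q$. By \eqref{ker} for $\Theta$, the function $w'(t)=\is{\phi(\cdot/t)}{\La'}\le Ct^{-\a}$ satisfies $w'\le\cK w'$. Hence $w'=0$ and $\La=\La^1$.
\end{proof}

\section{Tails for arbitrary matrices}

Suppose that $\E|W_n^x|^s\le C\rho^n|x|^s$ and $\E|X|^s<\infty$ for some $s<\a$ and $\rho<1$. For $f\in\cL$ we have $U|f|(x)\le C|x|^s$ and $f=Uf-QUf$. Since $\Psi(X)$ has the law of $X$,
\begin{equation}\label{poi}
\E f(X/t)-\E\, Uf(Y/t)=\E\big[Uf(\Psi(X)/t)-Uf(\Theta(X)/t)-Uf(Y/t)\big].
\end{equation}
We estimate the right side with the following variant of an inequality used in \cite[Section 4]{DK}.

\begin{lem}\label{three}
Let $\Phi$ be Lipschitz, let $\theta,r>0$, and let $\psi(z)=z/t$ or $\psi(z)=\min(z/t,1)$. Suppose that $F(0)=0$ and
$$|F(y)-F(z)|\le\psi(|y-z|)^\theta\psi(|y|+|z|)^r.$$
Then, with $C$ independent of $t$ and $F$,
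\begin{multline*}
|F(\Psi(x))-F(\Theta(x))-F(Y)|\\
\le C(1+|x|)^{\max(r+\theta\d_0,\theta)}\big(\psi(M)^{r+\theta}+\psi(M)^r\psi(b)^\theta+\psi(M)^\theta\psi(b)^r\big).
\end{multline*}
\end{lem}

\begin{proof}
Let $a=M(1+|x|)$ and $a'=M(1+|x|)^{\d_0}$. Then
$$|\Psi(x)-\Theta(x)|\le C(a'+b),\quad|\Psi(x)-Y|\le Ca,\quad|\Theta(x)|\le Ca,\quad|Y|\le Cb.$$
If $b\le a$, estimate $F(\Psi(x))-F(\Theta(x))$ and $F(Y)$ separately. This gives the bound $C(\psi(a')^\theta+\psi(b)^\theta)\psi(a)^r$. If $b>a$, estimate $F(\Psi(x))-F(Y)$ and $F(\Theta(x))$. This gives $C\psi(a)^\theta\psi(b)^r$. Finally use $\psi(\lambda z)\le\lambda\psi(z)$ for $\lambda\ge1$.
\end{proof}

Until the end of the proof of Theorem \ref{main} we assume its hypotheses, so $Qu(x)=\E u(Ax)$. Fix $s=\a/2$, $p=2\a$ and the corresponding $\varphi$.

Let $\cS$ be the class of functions $u\ge0$ such that, for all $\lambda\in\R$ and $\e>0$,
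$$u(\lambda x)\le\max(|\lambda|^s,|\lambda|^p)u(x),\qquad u(x+y)\le(1+\e)^pu(x)+(1+1/\e)^pu(y).$$
Put $u^*(r)=\sup_{|x|\le r}u(x)$, which is finite. The definition has the following immediate consequences.
\begin{itemize}
\item $\cS$ is closed under dilations, mixtures and limits.
\item $u(\lambda x)\ge\min(|\lambda|^s,|\lambda|^p)u(x)$.
\item The family $\{u\in\cS:u^*(1)\le C\}$ is locally equicontinuous, hence compact for locally uniform convergence.
\item The zero set of $u\in\cS$ is a subspace, and $u$ is constant on its cosets. This subspace is invariant if $Qu\le u$.
\end{itemize}

By the first hypothesis, $\e(K)=\sup_v\P[\|A\|>\max(v,K)]/H(v)$ tends to $0$ as $K\to\infty$. Integrating by parts,
\begin{equation}\label{ui}
\E\big[u^*(\|A\|r);\,\|A\|>K\big]\le\e(K)\,\E u^*(br),\qquad u\in\cS,\ r>0.
\end{equation}
In particular, for $u_j\in\cS$,
\begin{equation}\label{lim}
u_j\to u\ \text{ and }\ \sup_j\E u_j^*(b)<\infty\quad\Longrightarrow\quad Qu_j\to Qu\ \text{ pointwise}.
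\end{equation}

The next proposition is the main step. Its proof applies the maximum principle at an almost extremal point, a device familiar from the Choquet--Deny lemma and Feller's proof of the renewal theorem \cite[Chapter XI]{F}.

\begin{prop}\label{liou}
If $u\in\cS$, $Qu=u$ and $\E u^*(b)<\infty$, then $u=0$.
\end{prop}

\begin{proof}
Suppose that $u\ne0$. Pass to the quotient by the zero set of $u$, and then to a minimal nonzero invariant subspace of that quotient. This does not increase $\|A\|$, $\|\Pi_n\|$ or $u^*$. We may therefore assume that $A$ is irreducible.

The family $\{v\in\cS:v^*(1)=1,\ Qv\le v\}$ is compact by Fatou's lemma, and its members vanish only at $0$. Applying this to dilates gives $c_0>0$ such that
\begin{equation}\label{rad}
v(x)\ge c_0v^*(|x|)\qquad\text{whenever }v\in\cS,\ Qv\le v.
\end{equation}

\emph{Step 1: an extremal limit.} The function $\tau(x)=\E u(bx)$ belongs to $\cS$ and satisfies $Q\tau=\tau$ and $\tau\ge cu$. So $\gamma=\sup_{x\ne0}u(x)/\tau(x)$ lies in $(0,\infty)$. Choose $x_j$ with $u(x_j)/\tau(x_j)\to\gamma$ and $x_j/|x_j|\to\omega$, and set
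$$u_j(x)=u(|x_j|x)/\tau(x_j),\qquad \tau_j(x)=\tau(|x_j|x)/\tau(x_j).$$
By \eqref{rad}, both $\tau_j^*(1)$ and $\E u_j^*(b)$ are at most $1/c_0$. Along a subsequence, $u_j\to v$ and $\tau_j\to\sigma$ locally uniformly. By \eqref{lim} and Fatou's lemma,
$$Qv=v,\quad Q\sigma\le\sigma,\quad \E v(bx)\le\sigma(x),\quad v\le\gamma\sigma,\quad v(\omega)=\gamma\sigma(\omega)=\gamma.$$
The continuous function $D=\gamma\sigma-v\ge0$ satisfies $QD\le D$ and $D(\omega)=0$. Hence it vanishes on the orbit of $\omega$ under the semigroup generated by $\supp\mu$. With $w=v^*$, every $x$ in this orbit satisfies
$$w(|x|)\ge v(x)=\gamma\sigma(x)\ge\gamma c_0\,\E w(b|x|).$$

For each unit vector $x$, some element $a$ of the semigroup has $|ax|>2$. Otherwise $v(x)=\E v(\Pi_nx)\le C\E\|\Pi_n\|^s\to0$, contrary to \eqref{rad}. By compactness, finitely many elements $a$ serve for all $x$. So the orbit contains vectors of norms $1=r_0<r_1<\dots$ with $2\le r_{k+1}/r_k\le C$. Since $w(\lambda r)\le\lambda^pw(r)$ for $\lambda\ge1$, we conclude that
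\begin{equation}\label{star}
\E w(br)\le C_1w(r)\qquad\text{for all }r\ge1.
\end{equation}

We shall deduce that $v(x)\le C(|x|^s+|x|^{s'})$ for some $s'\in[s,\a)$. This gives $v=Q^nv\to0$, which contradicts $v(\omega)>0$. Note that $v(x)\le w(1)|x|^s$ for $|x|\le1$.

\emph{Step 2: the case $\E b^\a=\infty$.} Choose $R$ with $\E[b^\a;2\le b\le R]\ge2C_1$. By \eqref{star}, for every $r\ge1$ there is $\lambda\in[2,R]$ with $w(\lambda r)\le\frac12\lambda^\a w(r)$. Starting from $t_0=1$, we obtain $t_k$ with
$$2\le t_{k+1}/t_k\le R,\qquad w(t_k)\le2^{-k}t_k^\a w(1).$$
Since $t_k\le R^k$, it follows that $w(r)\le Cr^{s'}$ for $r\ge1$, where $s'=\max(s,\a-1/\log_2R)$.

\emph{Step 3: the case $\kappa(\a)<1$.} Choose $N$ with $\E\|\Pi_N\|^\a<1/2$. Choose $\eta>0$ with $(1+\eta)^N\le2$ and $\sum_k(1+\eta)^k\E\|\Pi_k\|^s<\infty$. By \eqref{ui}, \eqref{star} and \eqref{rad},
$$\E[v(Ax);\|A\|>K]\le\e(K)C_1c_0^{-1}v(x),\qquad|x|\ge1.$$
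So for a large fixed $K$ and all $x$,
$$v(x)\le(1+\eta)\E[v(Ax);\|A\|\le K]+w(1)|x|^s.$$
Let $\Omega_n=\{\max_{i\le n}\|A_i\|\le K\}$. Iteration gives
$$v(x)\le(1+\eta)^n\E[v(\Pi_nx);\Omega_n]+C|x|^s.$$
Pick $\d>0$ with $\E[\|\Pi_N\|^{\a+\d};\Omega_N]<1/2$. From $w(r)H(r)\le\E w(b)<\infty$ we get $v(x)\le C(|x|^s+|x|^{\a+\d})$. Hence the first term above tends to $0$ along multiples of $N$, and $v(x)\le C|x|^s$.
\end{proof}

Define
$$T(t)=\sum_{n\ge0}\E H(t/\|\Pi_n\|).$$
Here and below, terms with $\Pi_n=0$ are omitted.

\begin{lem}\label{key}
If $e\ge0$ is bounded and $e(v)=o(H(v))$ as $v\to\infty$, then
$$\sum_{n\ge0}\E\, e(t/\|\Pi_n\|)=o(T(t)),\qquad t\to\infty.$$
\end{lem}

\begin{proof}
Let $g(t)=\sum_n\E\varphi(\|\Pi_n\|/t)$ and $G(t)=\E g(t/b)$. Both are finite, because $\varphi(r)\le r^s$. By \eqref{phiH}, $H\le G\le C(T+g)$. The functions
$$u_t(x)=\frac1{G(t)}\sum_{n\ge0}\E\varphi(|\Pi_nx|/t)$$
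belong to $\cS$ and satisfy $\E u_t^*(b)\le1$. In particular $u_t^*(1)\le C$. Moreover,
$$u_t(x)-Qu_t(x)=\varphi(|x|/t)/G(t)\to0.$$
By \eqref{lim} and Fatou's lemma, every limit point of $u_t$ as $t\to\infty$ satisfies the hypotheses of Proposition \ref{liou}. Thus $u_t\to0$.

Summing over a basis of $\R^d$ gives $g=o(G)$, hence $g=o(T)$. It remains to note that $e(v)\le\e H(v)+C_\e\varphi(1/v)$ for every $\e>0$.
\end{proof}

For a linear map $P$ put
$$\chi(P)=\Gamma(|Px|>1)=\int|P\omega|^\a\sigma_\Gamma(d\omega).$$
Let $(\Pi'_n)$ and $(\Pi''_n)$ be independent copies of $(\Pi_n)$.

\begin{lem}\label{span}
Let $\ell$ be a linear map whose kernel contains no nonzero invariant subspace. Then $\sum_{j,k<d}\E\chi(\ell\Pi''_jP\Pi'_k)>0$ for every matrix $P\ne0$.
\end{lem}

\begin{proof}
If the sum is zero, then $\ell a''Pa'x=0$ for all $x\in\supp\Gamma$ and all products $a',a''$ of fewer than $d$ elements of $\supp\mu$, the empty product included. As the permitted length of the products grows, the span of the vectors $a'x$ increases, and the common kernel of the maps $\ell a''$ decreases. Both chains stabilize within $d-1$ steps at invariant subspaces. These must be $\R^d$ and $\{0\}$ respectively. So $P=0$.
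\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lyap}, a stationary $X$ exists, and any such $X$ has all moments of order less than $\a$. Put $\theta=\min(1,\a)/2$ and choose $r$ with $\a-\theta<r<\a-\theta\d_0$.

Let $f\in\cL$, $\|P\|=1$ and $\psi(z)=\min(z/v,1)$. Lemma \ref{three} applies to a fixed multiple of $F(y)=f(Py/v)$. By \eqref{kar} and the first hypothesis,
$$\E\psi(b)^{r+\theta}=O(H(v)),\qquad\E\psi(M)^{r+\theta}=o(H(v)).$$
H\"older's inequality then gives
$$\sup_{\|P\|=1}\E\big|f(P\Psi(X)/v)-f(PAX/v)-f(PY/v)\big|=o(H(v)).$$
The functions $f\circ P$ are uniformly bounded, equicontinuous, and vanish on a common neighbourhood of $0$. Hence also
$$\sup_{\|P\|=1}\big|\E f(PY/v)-H(v)\is{f\circ P}\Gamma\big|=o(H(v)).$$

Apply both estimates with $P=P_n=\Pi_n/\|\Pi_n\|$ and $v=t/\|\Pi_n\|$, where $\Pi_n$ is independent of $X,A,B$, and sum over $n$. By \eqref{poi} and Lemma \ref{key},
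\begin{equation}\label{jump}
\E f(X/t)=\sum_{n\ge0}\E f(\Pi_nY/t)+o(T(t))=\is f{\La_t}+o(T(t)),
\end{equation}
where
$$\is f{\La_t}=\sum_{n\ge0}\E\big[H(t/\|\Pi_n\|)\is{f\circ P_n}\Gamma\big].$$
The measure $\La_t$ is $\a$-homogeneous, and $\La_t(|x|>1)\le CT(t)$. We may therefore squeeze indicators between functions from $\cL$. For every linear map $\ell$ and every $\lambda>0$ we obtain
\begin{equation}\label{ell}
\P[|\ell X|>\lambda t]=\lambda^{-\a}\sum_{n\ge0}\P[|\ell\Pi_nY|>t]+o(T(t)).
\end{equation}

Now let $\ell$ be as in Lemma \ref{span}. There are $c,v_0>0$ such that
$$\sum_{j,k<d}\P\big[|\ell\Pi''_jP\Pi'_kY|>v\big]\ge cH(v),\qquad\|P\|=1,\ v\ge v_0.$$
Indeed, if $P_i\to P$ and $v_i\to\infty$, Fatou's lemma bounds the lower limit of the ratio of the left side to $H(v_i)$ from below by the sum in Lemma \ref{span}. Take $P=P_n$ and $v=t/\|\Pi_n\|$, and sum over $n$. Lemma \ref{key} gives
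$$d^2\sum_{n\ge0}\P[|\ell\Pi_nY|>t]\ge c\sum_{n\ge0}\E\big[H(t/\|\Pi_n\|);\,t/\|\Pi_n\|\ge v_0\big]=cT(t)-o(T(t)).$$
So the sum in \eqref{ell} is the leading term, and $|\ell X|$ is $\a$-regularly varying. For $\ell=I$ we also get $\P[|X|>t]\asymp T(t)$. Together with \eqref{jump} and \eqref{ell}, this proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iff}]
(a) Suppose that $\kappa(s)<1$ for all $s<\a$. Theorem \ref{main} applies to $|X|$. Given $\ell\ne0$, pass to the quotient by the largest invariant subspace contained in $\ker\ell$. The quotient recursion is affine, and the tail of its input is asymptotic to a positive multiple of $H$. It therefore satisfies the same hypotheses. The end of the preceding proof shows that $|\ell X|$ is $\a$-regularly varying.

Conversely, either statement about regular variation gives $\E|X|^s<\infty$ for all $s<\a$. Let $X'$ be an independent copy of $X$, and let $V$ be the span of the support of $X-X'$. Fix $x_0$ in the support of $X$. This support is mapped into itself by $x\mapsto Ax+B$ a.s. Hence $V$ is invariant, and $B\in x_0-Ax_0+V$ a.s. Since $\P[\|A\|>t]=o(H(t))$, the measure $\La_b$ is carried by $V$. So $V=\R^d$.

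By compactness, $\E|P(X-X')|^s\ge c\|P\|^s$ for all matrices $P$. On the other hand, $\Pi_n(X-X')$ is the difference of two variables with the law of $X$. Thus $\sup_n\E\|\Pi_n\|^s<\infty$, and $\kappa(s)\le1$ for all $s<\a$. The Lyapunov exponent is negative, so $\kappa(s)<1$ for small $s$. Log-convexity of $\kappa$ extends this to all $s<\a$.

(b) Sufficiency is Theorem \ref{sub}. Suppose that $X$ has tail measure $\La^1=\sum_n\La_bQ^n$ with respect to $H$. Lemma \ref{span} uses only the hypothesis on $\Gamma$. With $\ell=I$, lower semicontinuity and compactness, it gives
$$\sum_{n\ge0}\E\|\Pi_n\|^\a\le C\sum_{n\ge0}\E\chi(\Pi_n)=C\La^1(|x|>1)<\infty.$$
So $\E M^\a<\infty$ and $\kappa(\a)<1$.

Put $\chi_1(P)=\La^1(|Px|>1)$, so that $\chi_1(I)=1+\E\chi_1(A)$. For $\e\in(0,1)$,
$$\P[|AX|>t]+H(t)\le\P[|X|>(1-\e)t]+2\P[\min(|AX|,|B|)>\e t].$$
The last probability is at most $\P[\|A\|>\e t/K]+\P[|X|>K]H(\e t)$ for every $K$, so it is $o(H(t))$. Therefore $\limsup_t\P[|AX|>t]/H(t)\le\E\chi_1(A)$. Subtracting the limit on $\{\|A\|\le K\}$ yields
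$$\limsup_{t\to\infty}\P[|AX|>t,\ \|A\|>K]/H(t)\le\E[\chi_1(A);\|A\|>K].$$
The right side tends to $0$ as $K\to\infty$. The support of $\La^1$ spans $\R^d$, so $\P[|PX|>v]\ge cH(v)$ for all $v>0$ and $\|P\|=1$. This gives \eqref{eta}, and hence \eqref{Br}.
\end{proof}

\begin{ex}\label{ex}
We show that, under the hypotheses of Theorem \ref{main}, the vector $X$ need not be regularly varying, even if $\E\|A\|^\beta<\infty$ for some $\beta>\a$. Take \eqref{aff} with $d=3$, $\a=1/4$ and
$$A=a\begin{pmatrix}1&0&c_1\\0&1&c_2\\0&0&1\end{pmatrix}.$$
Let $a,c_1,c_2$ and the three coordinates of $B$ be independent. The variable $a$ is uniform on $\{0,16\}$, and each coordinate of $B$ has tail $t^{-1/4}$ for $t\ge1$. Put $n_k=2^{5^k}$. Let $c_i=n_k^2$ with probability $1/n_k$ for each $k\ge1$ with $k\equiv i\pmod 2$, and let $c_i=0$ otherwise. Then $\E\|A\|^{1/3}<\infty$, and $\kappa(s)=16^s/2$ for $0<s\le1/4$. So Theorem \ref{main} applies.

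Let $S_n^i$ be the sum of $n$ independent copies of $c_i$, and let $S_n^3=0$. For $t_k=16^{n_k}$,
$$t_k^{1/4}\sum_{n\ge0}\P[(\Pi_nB)_i>t_k]\asymp\sum_{n\ge0}\E\min\big((1+S_n^i)^{1/4},\,2^{n_k-n}\big).$$
Let $i\in\{1,2\}$ have the parity of $k$. For $n_k/4\le n\le n_k/2$ we have $\P[S_n^i\ge n_k^2]\ge1-e^{-1/4}$, so the right side is at least $cn_k^{3/2}$. For the other two coordinates and $n\le n_k$,
$$\E(1+S^i_n)^{1/4}\le1+(n_kn_{k-1}^2)^{1/4}+n_k\sum_{j>k}n_j^{-1/2}\le Cn_k^{7/20},$$
so the right side is $O(n_k^{27/20})$.

By \eqref{ell}, each coordinate satisfies $\P[|X_i|>t]=o(\P[|X|>t])$ along some sequence $t\to\infty$. A tail measure of $X$ with respect to $\P[|X|>t]$ would vanish on all three sets $\{|x_i|>1\}$. By homogeneity it would be zero, which is impossible.
\end{ex}

\section{The critical case}

In the next two lemmas and in the proof of Theorem \ref{crit} we assume the hypotheses of that theorem.

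\begin{lem}\label{hol}
For every $s\in(0,\a)$ there is $\rho<1$ such that
$$\E|W_n^x-W_n^y|^s\le C\rho^n|x-y|^s.$$
Moreover, for $f\in\cL$, $\theta=\a/(\a+2)$ and $s\in\{\a/2,\a\}$,
\begin{equation}\label{holder}
|Uf(x)-Uf(y)|\le C|x-y|^\theta(|x|+|y|)^{s-\theta}.
\end{equation}
\end{lem}

\begin{proof}
Put $e_n=\E|W_n^x-W_n^y|^s$. Integrating \eqref{G} over $t>\e|x-y|$ gives
$$\sum_{n=1}^Ne_n\le(N\e^s+C_\e)e_0\le Ne_0/2$$
for suitable $\e$ and $N$. The function $V(x,y)=\sum_{n<N}(N-n)e_n$ is comparable to $|x-y|^s$, and
$$\E V(\Theta(x),\Theta(y))=V(x,y)+\sum_{n=1}^Ne_n-Ne_0\le\rho V(x,y).$$
This proves the first assertion. In particular, \eqref{G} holds with any $s\in(0,\a]$ in place of $\a$.

Distinguishing whether $|W_n^x-W_n^y|\le\d$, we obtain for every $\d>0$
$$|Uf(x)-Uf(y)|\le C\big(\d(|x|+|y|)^s+|x-y|^s\d^{-s}\big).$$
Choose $\d=(|x-y|/(|x|+|y|))^{s/(s+1)}$ and note that $s/(s+1)\ge\theta$.
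\end{proof}

Let $\cD$ be the space of continuous functions on $\R^d\setminus\{0\}$, extended by $f(0)=0$, with finite norm
$$\|f\|_*=\sum_{k\in\mathbb Z}e^{-\a k}\sup_{e^k\le|x|\le e^{k+1}}|f(x)|.$$
The space $\cL$ is dense in $\cD$, and \eqref{G} gives $U|f|(x)\le C\|f\|_*|x|^\a$. The dilations $D_zf(x)=e^{\a z}f(e^{-z}x)$ preserve $\cD$ and commute with $Q$. Write
$$I_{a,l}=\frac1l\int_a^{a+l}D_z\,dz.$$

Fix a continuous radial function $\zeta$ with values in $[0,1]$, equal to $0$ for $|x|\le1$ and to $1$ for $|x|\ge e$. For continuous $v$ with $|v(x)|\le C|x|^\a$, define
$$Jv(x)=Q(v\zeta)(x)-\zeta(x)Qv(x)=\E\big[v(\Theta(x))\big(\zeta(\Theta(x))-\zeta(x)\big)\big].$$
Then $|Jv|\le C$ for $|x|\ge1$, and
$$|Jv(x)|\le C|x|^\a\,\E\big[\|A\|^\a;\ C\|A\||x|>1\big]\qquad\text{for }|x|\le1.$$
Since $\E\|A\|^\a\log^+\|A\|<\infty$, it follows that $Jv\in\cD$. By dominated convergence, $Jv_j\to Jv$ in $\cD$ whenever $v_j\to v$ locally uniformly and $|v_j(x)|\le C|x|^\a$.

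If $F$ is continuous, homogeneous of degree $\a$ and $QF=F$, then $JF=(I-Q)(F(1-\zeta))$. As $W_n^x\to0$ in probability, this gives
\begin{equation}\label{riesz}
UJF=F(1-\zeta).
\end{equation}

\begin{lem}\label{ces}
For $f\in\cD$, the averages $I_{a,l}Uf$ converge as $l\to\infty$, uniformly in $a\ge0$ and on bounded sets. The limit $F_f$ is continuous and homogeneous of degree $\a$, and $QF_f=F_f$.
\end{lem}

\begin{proof}
By density we may take $f\in\cL$. Put $u=Uf$. Fix a bounded set $E\subset\R^d$ and consider the seminorm
$$\mathfrak p(g)=\limsup_{l\to\infty}\ \sup_{a\ge0,\ x\in E}|I_{a,l}Ug(x)|\le C\|g\|_*,\qquad g\in\cD.$$
Shifting the window of integration shows that $\mathfrak p(g-D_zg)=0$ for every $z$.

Let $\zeta_z=\zeta(e^z\cdot)$, and choose $z_0$ such that $\zeta_zf=f$ for $z\ge z_0$. By \eqref{holder} with $s=\a$, the functions $D_zu$ are locally equicontinuous and bounded by $C|x|^\a$. Hence $I_{z_0,l_j}u\to F$ locally uniformly for some sequence $l_j\to\infty$. The limit is homogeneous of degree $\a$. It satisfies $QF=F$, because $(I-Q)I_{z_0,l}u=I_{z_0,l}f\to0$.

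For $z\ge z_0$, a direct computation gives
$$(I-Q)(u\zeta_z)=f-D_{-z}JD_zu.$$
Since $|Q^n(u\zeta_z)|\le Q^nU|f|\to0$, the potential of the right side is $u\zeta_z$, which vanishes near $0$. So the right side has seminorm zero, and therefore $\mathfrak p(f-JD_zu)=0$.

Average over $z\in[z_0,z_0+l_j]$ and let $j\to\infty$. The continuity of $J$ gives $\mathfrak p(f-JF)=0$. By \eqref{riesz}, $D_zUJF=F$ on $E$ for all large $z$. This proves the lemma, with $F_f=F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{crit}]
By Lemmas \ref{hol} and \ref{lyap}, a stationary $X$ exists, and any such $X$ has all moments of order less than $\a$. Let $f\in\cL$ and $u=Uf$.

\emph{Step 1: the error term.} Apply Lemma \ref{three} with $\psi(z)=z/t$, using \eqref{holder}. Conditionally on $(A,B)$, the right side of \eqref{poi} is at most
$$Ct^{-s}\big(M^s+M^{s-\theta}b^\theta+M^\theta b^{s-\theta}\big),\qquad s\in\{\a/2,\a\},$$
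in absolute value. On $\{b\le t\}$ take $s=\a$. By H\"older's inequality, this event contributes at most
$$Ct^{-\a}\big(1+m(t)^{\theta/\a}+m(t)^{1-\theta/\a}\big).$$
On $\{b>t\}$ take $s=\a/2$. By the Cauchy--Schwarz inequality and \eqref{kar}, this event contributes at most
$$C\big(t^{-\a/2}H(t)^{1/2}+H(t)\big).$$
Both bounds are $o(t^{-\a}m(t))$, since $m(t)\to\infty$ and $t^\a H(t)=o(m(t))$.

\emph{Step 2: the main term.} Put $v=u\circ\Phi(0,\cdot)$. We must find the asymptotics of $t^\a\E v(B^1/t)$. Fix $l>0$ and let $k=\lfloor l^{-1}\log t\rfloor$.

Since $|v(x)|\le C|x|^{\a/2}$, the event $\{b>e^{kl}\}$ contributes $O(t^\a H(t))$ by \eqref{kar}. Since $|v(x)|\le C|x|^\a$, any fixed bounded range of $b$ contributes $O(1)$.

For $j<k$ let $z=\log t-jl\ge l$. The functions $D_zv$ are uniformly bounded and equicontinuous on $\{1\le|x|\le e^l\}$. Regular variation of $B^1$ therefore gives, as $j\to\infty$, uniformly in $z$,
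\begin{align*}
t^\a\E\big[v(B^1/t);\,e^{jl}<b\le e^{(j+1)l}\big]
&=e^{\a jl}\,\E\big[D_zv(e^{-jl}B^1);\,1<e^{-jl}b\le e^l\big]\\
&=\a l\,e^{\a jl}H(e^{jl})\Big(\int I_{z-l,l}v\,d\sigma_{\La_b}+o(1)\Big).
\end{align*}
Also $\a l\,e^{\a jl}H(e^{jl})\sim m(e^{(j+1)l})-m(e^{jl})$, and $m(e^{kl})\sim m(t)$. Sum over $j$, let $t\to\infty$, and then let $l\to\infty$ using Lemma \ref{ces}. With Step 1 we obtain
$$\lim_{t\to\infty}\frac{t^\a\,\E f(X/t)}{m(t)}=\int F_f(\Phi(0,\omega))\,\sigma_{\La_b}(d\omega).$$

\emph{Step 3: the limit measure.} The right side is a positive functional of $f$, bounded by $C\|f\|_*$. It is therefore represented on all of $\cD$ by a measure $\La^\infty$ that is finite away from $0$.

If $h$ is as in the theorem, then $F_{Jh}=h$ by \eqref{riesz}. So $\is{Jh}{\La^\infty}$ equals the right side of \eqref{flux}. It equals the left side by Fubini's theorem and the identity
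$$\int_0^\infty\big(\zeta(ry)-\zeta(r\omega)\big)\frac{dr}r=\log|y|,\qquad y\ne0,\ |\omega|=1.$$
Hence $\La^\infty\ne0$ if the right side of \eqref{flux} is positive. Conversely, if $\is f{\La^\infty}>0$ for some $0\le f\in\cL$, take $h=F_f$.
\end{proof}

It remains to justify Remark \ref{remlin}. The last assertion below is the familiar quasi-multiplicativity of irreducible matrix products; compare \cite{Fe,GL}.

\begin{lem}\label{lin}
Let $\E\|A\|^\a<\infty$ and $\kappa(s)<1$ for some $s\in(0,\a)$. If $\sup_n\E\|\Pi_n\|^\a<\infty$, then
$$\sum_{n\ge0}\P[|\Pi_nx|>t]\le C|x|^\a t^{-\a}.$$
Moreover, there is a continuous $h\ge0$, homogeneous of degree $\a$, with $\E h(Ax)=h(x)$, whose zero set is an invariant subspace. This subspace is proper if $\kappa(\a)=1$.

The condition $\sup_n\E\|\Pi_n\|^\a<\infty$ holds if $A$ is irreducible and $\kappa(\a)\le1$.
\end{lem}

\begin{proof}
The functions $h_n(x)=n^{-1}\sum_{k<n}\E|\Pi_kx|^\a$ are bounded by $C|x|^\a$, and $h_n^{1/\max(\a,1)}$ is subadditive. So a subsequence converges locally uniformly to some $h$, and $\E h(Ax)=h(x)$. The zero set $V_0$ of $h$ is an invariant subspace. Summing over a basis of $V_0$, we find $k$ with $\E\|\Pi_k|_{V_0}\|^\a<1$. Hence $\E\|\Pi_n|_{V_0}\|^\a\le C\rho^n$ with $\rho<1$. In particular, $V_0$ is proper if $\kappa(\a)=1$.

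Let $\pi_0$ be a projection onto $V_0$ and let $\pi_1=I-\pi_0$. Then $h(x)\asymp|\pi_1x|^\a$ and $\pi_1\Pi_n=\pi_1\Pi_n\pi_1$. Let $\tau=\inf\{n\ge0:|\pi_1\Pi_nx|>t\}$. Use the strong Markov property with $\kappa(s)<1$, and then optional stopping for the nonnegative martingale $h(\Pi_nx)$:
\begin{align*}
\sum_{n\ge0}\P[|\pi_1\Pi_nx|>t]&\le C\,\E\big[(|\pi_1\Pi_\tau x|/t)^s;\,\tau<\infty\big]\\
&\le Ct^{-\a}\E[h(\Pi_\tau x);\,\tau<\infty]\le C|x|^\a t^{-\a}.
\end{align*}

For the other component,
$$|\pi_0\Pi_nx|\le|\Pi_n\pi_0x|+\sum_{k=1}^nZ_{k,n}|\pi_1\Pi_{k-1}x|,\qquad Z_{k,n}=\|A_n\cdots A_{k+1}\pi_0A_k\|.$$
The first term is handled by Markov's inequality. The variable $Z_{k,k+j}$ is independent of $\Pi_{k-1}$, its law does not depend on $k$, and $\E Z_{k,k+j}^\a\le C\rho^j$. So the second term contributes at most
$$\sum_{j\ge0}\sum_{k\ge1}\P\Big[Z_{k,k+j}|\pi_1\Pi_{k-1}x|>\frac{ct}{(j+1)^2}\Big]\le C\sum_{j\ge0}(j+1)^{2\a}\rho^j\,|x|^\a t^{-\a}.$$
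This proves the first assertion.

Finally, let $A$ be irreducible and put $p_n=\E\|\Pi_n\|^\a$. The spanning argument of Lemma \ref{span} and compactness give
$$\sum_{k<d}\E\|P\Pi_kP'\|^\a\ge c\|P\|^\a\|P'\|^\a$$
for all matrices $P,P'$. Hence $cp_np_{n'}\le\sum_{k<d}p_{n+n'+k}\le Cp_{n+n'}$. So $c'p_n$ is supermultiplicative for some $c'>0$, and $c'p_n\le\kappa(\a)^n\le1$.
\end{proof}

\end{document}
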